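\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clly}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\TT}{{\mathbb{T}}}
\newcommand{\cZ}{{\mathcal{Z}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cQ}{{\mathcal{Q}}}
\newcommand{\qq}{{\mathsf{q}}}
\newcommand{\cstar}{\mbox{$C^*$}}
\newcommand{\dc}{D_{\mu\nu}^{c}}
\newcommand{\dcp}{D_{\mu'\nu'}^{c'}}
\newcommand{\gmn}{G_{\mu\nu}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
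\DeclareMathOperator{\rank}{rank}

\title[Quantum Heisenberg manifolds of higher dimension]{Morita equivalence for quantum Heisenberg manifolds of higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Morita equivalence among the quantum Heisenberg manifolds $\dc$, $\mu,\nu\in\RR^g$, of dimension $2g+1$. For $g\geq2$ the invariants are $c$, a subgroup of $\RR$, and the symplectic position of the closed subgroup $S\subset\TT^{2g}$ generated by $(2\mu,2\nu)$. They always determine the algebra up to finitely many isomorphism classes. They are complete, for Morita equivalence and for isomorphism alike, when $S$ is connected and in two further cases. The main tool is a classification by $KK_X$ of locally trivial bundles of classifiable \cstar-algebras with a unique trace.
\end{abstract}

\maketitle

{\bf Introduction.} Rieffel's quantum Heisenberg manifolds $\dc$ (\cite{rf}) deform the three-dimensional Heisenberg manifolds. Their Morita classification is due to Abadie (\cite{mor}), who built on her computation of their $K$-theory and traces (\cite{fpa}, \cite{trace}): a complete invariant consists of $c$ and of the group $\gmn=\ZZ+2\mu\ZZ+2\nu\ZZ$, taken up to a positive factor. The description of $\dc$ as a crossed product by a Hilbert \cstar-bimodule (\cite{aee}) makes sense for $\mu,\nu\in\RR^g$, and then deforms a Heisenberg manifold of dimension $2g+1$. We extend the classification to these algebras.

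For $g\geq2$ the evident analogue of Abadie's condition is neither necessary nor sufficient. Let $S$ be the closed subgroup of $\TT^{2g}$ generated by $(2\mu,2\nu)$, and let $G$ be the range of the trace on the $K_0$-group of a simple quotient of $\dc$. We show in Theorem \ref{main} that Morita equivalence preserves $g$, $c$, $G$ (with no scale factor), and the orbit of $S$ under the integral matrices that preserve the symplectic form up to sign. Conversely, these data determine $\dc$ up to \emph{isomorphism} if $S$ is connected, if $S$ lies in a Lagrangian subtorus, or if the symplectic form has rank at least four on $S$ and its kernel there is not one-dimensional. For instance, all the simple algebras $\dc$ with given $c$ and $g\geq2$ are isomorphic.

For the remaining disconnected groups $S$ our result falls short of an explicit list. There the data determine the algebra up to finitely many isomorphism classes, and the ambiguity can really occur (Remark \ref{example}). We do obtain a complete invariant in those cases too, but it is expressed in $KK$-theory (Corollary \ref{complete}).

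The simple algebras of the family are known to be classified by their Elliott invariants (\cite{adamo}); see \cite{ph} for other dynamical systems that become indistinguishable for this reason. The non-simple ones are, apart from the rational ones, bundles of simple stably finite algebras over tori. In Section 1 we classify such bundles, when the fibres have a unique trace. Earlier results of this kind concern purely infinite fibres (see \cite{dad}) and strongly self-absorbing ones (\cite{dp}). We adapt to bundles the trace-kernel method of Schafhauser and of Carri\'on, Gabe, Schafhauser, Tikuisis and White (\cite{cgstw}), and the rigidity argument of \cite{sch}, and we rely on Szab\'o's uniqueness theorem (\cite{sz}). Section 2 applies the result to quantum Heisenberg manifolds.

\section{Morita equivalence of bundles of simple \cstar-algebras with a unique trace}

In this section $X$ is a compact connected metrizable space of finite covering dimension, and $*$-homomorphisms between $C(X)$-algebras are $C(X)$-linear. We write $KK_X$ for Kasparov's functor $\mathcal RKK(X;\cdot,\cdot)$ (\cite{kas}). A non-separable second variable is handled by taking the limit over its separable $C(X)$-subalgebras. A dot denotes the image in the corona algebra $\cQ(I)=\cM(I)/I$.

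\begin{defi}
A \emph{tracial bundle} over $X$ is the algebra $E$ of sections of a locally trivial bundle whose fibres $E_x$ are unital, simple, separable, nuclear and $\cZ$-stable, satisfy the UCT, and have a unique tracial state $\tau_x$.
\end{defi}

The tracial states of $E$ are the averages of the $\tau_x$. They all agree on $K_0(E)$, because $x\mapsto\tau_x(p)$ is locally constant for a projection $p$. Set $\|a\|_2=\sup_x\tau_x(a^*a)^{1/2}$. Let $E_\infty$ and $E^\infty$ be the quotients of $\ell^\infty(E)$ by the sequences that tend to zero in norm and in $\|\cdot\|_2$, respectively. They fit in the trace-kernel extension
\[0\longrightarrow J_E\longrightarrow E_\infty\stackrel{\qq}{\longrightarrow}E^\infty\longrightarrow0.\]
Let $\bar E\subset E^\infty$ consist of the classes of the $\|\cdot\|_2$-Cauchy sequences. We denote by $\cR$ the hyperfinite II$_1$ factor, and by $C_\sigma(Y,\cR)$ the algebra of bounded $\|\cdot\|_2$-continuous functions from $Y$ to $\cR$.

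We use the following known facts, in which $E$ and $F$ are tracial bundles.

\begin{enumerate}
\item[(a)] $KK_X(E,\cdot)$ has six-term exact sequences for all extensions of $C(X)$-algebras (\cite{bau}). Extensions of $E$ have completely positive $C(X)$-linear splittings, by the Choi--Effros theorem and a partition of unity, so Kasparov's description of $KK^1$ by extensions applies. Thus, if $I$ is separable and stable and the boundary map of an extension with Busby map $\beta:E\to\cQ(I)$ kills $1_E$, then $\beta\oplus\dot\sigma$ lifts to a $*$-homomorphism for some $*$-homomorphism $\sigma:E\to\cM(I)$.

\item[(b)] For separable nuclear continuous $C(X)$-algebras, a class in $KK_X$ is invertible if it is invertible on every fibre (\cite[Theorem 1.1]{dad}).

\item[(c)] $F$ is $\cZ$-stable (\cite{hrw}). Hence positive matrices $a,b$ over $F$ satisfy $a\precsim b$ whenever $d_\tau(a)<d_\tau(b)$ for all tracial states $\tau$ (\cite{ror}).

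\item[(d)] There is a trace-preserving isomorphism $\bar F\cong C_\sigma(X,\cR)$ (\cite[Corollary 16]{oz}). In particular, every separable subset of $F^\infty$ commutes with a unital copy of $M_k$, for every $k$. For compact metrizable $Y$, the trace identifies $K_0(C_\sigma(Y,\cR))$ with $C(Y,\RR)$ (\cite[Corollary 7.19]{tc}).

\item[(e)] Any two unital $*$-homomorphisms $E\to F^\infty$ are unitarily equivalent. This follows from \cite[Theorem A]{cetw}, since a trace on $E$ is determined by its restriction to $C(X)$. If $\Sigma\subset F^\infty$ is separable and self-adjoint, every unitary in $F^\infty\cap\Sigma'$ is an exponential in that algebra (\cite[Proposition 2.1]{cetw}). Applied to $M_n(F)$, this gives $K_1(F^\infty)=0$.

\item[(f)] Let $A$ be a separable nuclear \cstar-algebra, and let $I$ be separable, stable and $\cZ$-stable. If the forced unitization of $\beta:A\to\cQ(I)$ is full, then $\beta$ absorbs every trivial extension (\cite{ek}, \cite{gabe}; $I$ has the corona factorization property by \cite{opr}).

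\item[(g)] Let $A$ and $I$ be separable $C(X)$-algebras, with $I$ stable. Call $\psi:A\to\cM(I)$ \emph{absorbing} if, for every $\sigma:A\to\cM(I)$, there is a norm-continuous path of unitaries $U_t$ such that $U_t(\psi\oplus\sigma)(a)U_t^*-\psi(a)$ lies in $I$ and tends to $0$, for all $a$. If two absorbing maps form a Cuntz pair whose class in $KK_X(A,I)$ is zero, they are asymptotically unitarily equivalent through unitaries in $1+I$ (\cite{sz}, the ideal-related case of Theorem C).
\end{enumerate}

\begin{lemma}\label{absorb}
Let $\eta:E\to F^\infty$ be a unital $*$-homomorphism. Every separable subset of $F_\infty$ lies in a separable unital $C(X)$-subalgebra $C$ such that $\eta(E)\subset\qq(C)$, the algebra $I=M_2(C\cap J_F)$ is stable, and the map $\beta:E\to\cQ(I)$ induced by $\eta\oplus0$ has the following properties.
\begin{enumerate}
\item For every $*$-homomorphism $\sigma:E\to\cM(I)$, the map $\beta\oplus\dot\sigma$ is conjugate to $\beta$ by a unitary in $\cM(I)$.
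\item Every $*$-homomorphism $E\to\cM(I)$ that lifts $\beta$ is absorbing.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=(a_n)\in J_F$ be positive. Choose $\epsilon_n\to0$ with $\|a_n\|_2/\epsilon_n\to0$. The orthogonal elements $b_n=(a_n-\epsilon_n)_+$ and $c_n=(\epsilon_n-a_n)_+$ satisfy $d_\tau(b_n)\to0$ and $d_\tau(c_n)\to1$, uniformly in $\tau$. By (c), for large $n$ there is $x_n\in F$ with $x_n^*x_n=(b_n-\epsilon_n)_+$ and $x_nx_n^*\in\overline{c_nFc_n}$. Then $x=(x_n)\in J_F$ satisfies $x^*x=a$ and $x^2=0$.

Fix closed sets $Y_1,\dots,Y_k$, $k\geq2$, over which $E$ is trivial, and a partition of unity $\{f_i\}$ with $f_i=0$ off $Y_i$. By (d), choose a unital copy of $M_k$ in $F^\infty\cap\eta(E)'$, with diagonal matrix units $e_i$. Start from the given subset, $C(X)$, and lifts of $\eta(E)$ and of $M_k$. Adjoin countably many times elements $x$ as above, for a dense set of $a$, and a unital copy of $\cZ$ commuting with what has been chosen so far. The resulting algebra $C$ is separable and $\cZ$-stable, and $C\cap J_F$ is stable by the criterion of \cite{hr}. We also write $e_i$ for the image of $e_i\oplus e_i$ in $\cQ(I)$.

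Let $\sigma$ be given, and identify $\ell^2\otimes I$ with $I$. Extend $\beta$ and the infinite repeat $\sigma^\infty$ to unital maps $\beta^+$ and $\rho$ on $E\oplus C(X)$. Over $Y_i$ this algebra is $C(Y_i)\otimes(A\oplus\CC)$, with $A$ simple. Put $I_i=I/C_0(X\setminus Y_i)I$, and consider
\[A\oplus\CC\longrightarrow\cQ(I_i),\qquad a\mapsto e_i\beta^+(a).\]
Its forced unitization is full, because the unit of each of the three simple summands goes to a projection that dominates a matrix unit of a unital copy of $M_{2k}$. By (f) there is an isometry $v_i\in\cQ(I_i)$ with $e_i\beta^+(a)v_i=v_i\dot\rho(a)$. By $C(X)$-linearity this holds for all $a\in E\oplus C(X)$. In particular $e_iv_i=v_i$.

The map $\cQ(I)\to\cQ(I_i)$ is onto, and $f_i^{1/2}$ annihilates its kernel. Lift $v_i$ to $\tilde v_i\in\cQ(I)$ and set $w=\sum_if_i^{1/2}e_i\tilde v_i$. Then
\[w^*w=1\quad\text{and}\quad\beta(a)w=w\dot\sigma^\infty(a)\quad(a\in E).\]

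We conclude by the usual shift argument (compare \cite{de}). Lift $w$ to $W\in\cM(I)$. Take a norm-continuous path of isometries $S_t$ of $\ell^2$ with $S_t^*\to0$ strongly. They commute with $\sigma^\infty$, and $\|bS_t\|\to0$ for $b\in I$. For large $t$, the polar part $V_t$ of $WS_t$ is therefore an isometry, and $V_t-WS_t$ lies in $I$ and tends to $0$. Let $Z$ be the shift unitary that intertwines $\sigma^\infty\oplus\sigma$ with $\sigma^\infty$. The unitaries
\[U_t=(1-V_tV_t^*,\,0)+V_tZ(V_t^*\oplus1)\]
conjugate $\beta\oplus\dot\sigma$ to $\beta$, which proves (1). If $\psi$ lifts $\beta$, then $\psi(a)V_t-V_t\sigma^\infty(a)$ lies in $I$ and tends to $0$, so the same unitaries prove (2).
\end{proof}

For a unital $\eta:E\to F^\infty$, let $P_\eta=\{(b,a)\in F_\infty\oplus E:\qq(b)=\eta(a)\}$, with projection $\pi:P_\eta\to E$. A unital lift $\psi:E\to F_\infty$ of $\eta$ is the same thing as a unital splitting of $\pi$, and so it has a class $[\psi]\in KK_X(E,P_\eta)$.

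\begin{prop}\label{lift}
Every $s\in KK_X(E,P_\eta)$ with $\pi_*s=1_E$ and $s_*[1]=[1]$ in $K_0(P_\eta)$ is the class of a unital lift of $\eta$. Two unital lifts with the same class are unitarily equivalent in $F_\infty$.
\end{prop}

\begin{proof}
Choose $C$ as in Lemma \ref{absorb}, so large that all the data and hypotheses are realized in $P=P_\eta\cap(C\oplus E)$. This algebra is a full corner of
\[P'=\{(b,a)\in M_2(C)\oplus E:\qq(b)=\eta(a)\oplus0\},\]
which is the extension of $E$ by $I$ with Busby map $\beta$.

Since $\pi_*s=1_E$, the boundary map kills $1_E$. By (a) and Lemma \ref{absorb}(1) there is a splitting $\psi_0:E\to P'$. Then $s-[\psi_0]$ comes from the class of a Cuntz pair $(\phi_+,\phi_-)$ in $KK_X(E,I)$. View $\psi_0$ as a map into $\cM(I)$, and let $U_t$ conjugate $\psi_0\oplus\phi_-$ asymptotically to $\psi_0$, as in (g). This path shows that the Cuntz pair $(\Ad U_0\circ(\psi_0\oplus\phi_-),\psi_0)$ has class zero. Hence $\psi_1=\Ad U_0\circ(\psi_0\oplus\phi_+)$ defines a splitting of class $s$.

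The projections $\psi_1(1)$ and $1\oplus0$ define a Cuntz pair of representations of $C(X)$. Both are absorbing, since the proof of Lemma \ref{absorb} applies to $C(X)$ in place of $E$. The class of the pair lies in $KK_X(C(X),I)=K_0(I)$, which embeds in $K_0(P')$, and its image there is $s_*[1]-[1]=0$. By (g), and since close projections are conjugate, a unitary in $1+I$ conjugates $\psi_1(1)$ to $1\oplus0$. It conjugates $\psi_1$ to a unital splitting $E\to P$ of class $s$.

If $\psi$ and $\psi'$ are unital lifts with the same class, the Cuntz pair $(\psi\oplus0,\psi'\oplus0)$ has class zero in $KK_X(E,I)$, by split exactness. By (g) the two maps are asymptotically unitarily equivalent in $M_2(C)$. The unitaries asymptotically commute with $1\oplus0$, so $\psi$ and $\psi'$ are approximately unitarily equivalent in $F_\infty$. A diagonal argument makes the equivalence exact.
\end{proof}

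\begin{lemma}\label{vanish}
Suppose that $\xi\in KK_X(E,C_\sigma(X,\cR))$ induces the zero map $K_0(E_x)\to K_0(\cR)$ for every $x$. Then $\xi$ is killed by the map $j:C_\sigma(X,\cR)\to C_\sigma(X,\cR\bar\otimes\cR)$, $j(m)=m\otimes1$.
\end{lemma}

\begin{proof}
Since $\cR\bar\otimes\cR\cong\cR$, we may regard $j$ as an endomorphism of $M_Y=C_\sigma(Y,\cR)$, for each closed $Y\subset X$. Its powers differ from it by isomorphisms, so it suffices to show that $j^3_*\xi=0$.

First, $j$ vanishes on $K_1(M_Y)$. Indeed, let $u$ be a unitary matrix over $M_Y$, and let $v\in\cR$ be a Haar unitary. For every $y$, the spectral distribution of $u(y)\otimes v$ is Haar measure. Approximating a bounded branch of the logarithm by continuous functions in $L^2(\TT)$, we see that $y\mapsto\log(u(y)\otimes v)$ is $\|\cdot\|_2$-continuous. So $u\otimes v$ and $1\otimes v$ are exponentials, and $[u\otimes1]=0$.

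Suppose that $E$ is trivial over $Y$, with fibre $A$. By (d), the restriction $\xi_Y\in KK_X(E,M_Y)=KK(A,M_Y)$ vanishes on $K_0$. Thus $j_*\xi_Y$ vanishes on $K_*$, and by the UCT it lies in
\[\Ext(K_0(A),K_1(M_Y))\oplus\Ext(K_1(A),K_0(M_Y)).\]
The first summand is killed by $j$. The second is zero, because $K_0(M_Y)$ is divisible. Hence $j_*^2\xi_Y=0$.

Take $Y_i$ and $f_i$ as in the proof of Lemma \ref{absorb}. Cut $[0,1]$ into consecutive intervals of lengths $f_i(x)$, and let $p_i(x)\in L^\infty[0,1]\subset\cR$ be their indicator functions. Then $j$ is the orthogonal sum of the $*$-homomorphisms $m\mapsto m\otimes p_i$, and the $i$-th of them factors through $M_{Y_i}$. Each of them therefore kills $j_*^2\xi$.
\end{proof}

\begin{prop}\label{embed}
Let $\kappa\in KK_X(E,F)$ satisfy $\kappa_*[1]=[1]$ and $\tau_x\circ(\kappa_x)_*=\tau_x$ on $K_0(E_x)$ for all $x$. Then there is a unital $*$-homomorphism $\phi:E\to F$ such that $\phi_x$ and $\kappa_x$ agree on $K_*(E_x)$ for all $x$.
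\end{prop}

\begin{proof}
By (d) there is a unital trace-preserving $*$-homomorphism $\eta:E\to\bar F$. Lemma \ref{vanish} applies to the difference between $[\eta]$ and the image of $\kappa$ in $KK_X(E,\bar F)$. The inclusion $F\subset F\otimes\cZ$ is approximately unitarily equivalent to an isomorphism, and it induces $j$ on the completions. So, after replacing $F$ by $F\otimes\cZ$, we may assume that $\kappa$ maps to $[\eta]$. Consider
\[Z=\{(b,f,a)\in F_\infty\oplus C([0,1],F^\infty)\oplus E:\ f(0)=\qq(b),\ f(1)=\eta(a)\},\]
and the subalgebra $Z_0$ of the triples with $b\in F$ and $f\in C([0,1],\bar F)$. By the exact sequence of $0\to C_0((0,1),\bar F)\to Z_0\to F\oplus E\to0$, the pair $(\kappa,1_E)$ lifts to some $s_0\in KK_X(E,Z_0)$.

The inclusion $P_\eta\subset Z$ by constant paths is an isomorphism on $KK_X(E,\cdot)$. Indeed, both algebras are extensions of $E$, by $J_F$ and by the mapping cone of $\qq$ respectively. Let $s\in KK_X(E,P_\eta)$ correspond to the image of $s_0$. Then $\pi_*s=1_E$. Also $s_*[1]=[1]$, because $K_1(F^\infty)=0$ implies that $K_0(P_\eta)$ embeds in $K_0(F_\infty)\oplus K_0(E)$. Proposition \ref{lift} gives a lift $\psi$ of class $s$.

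A map $r:\mathbb N\to\mathbb N$ with $r(n)\to\infty$ acts by reindexing on $F_\infty$, $F^\infty$, $P_\eta$ and $Z$, and it fixes $Z_0$ pointwise. Hence $r^*s=s$, and $r^*\psi$ is unitarily equivalent to $\psi$ by Proposition \ref{lift}. By \cite[Theorem 4.3]{gabe2}, a map into $F_\infty$ that is unitarily equivalent to all its reindexings is unitarily equivalent to a map $\phi$ into $F$. This $\phi$ is $C(X)$-linear, because $C(X)$ is central. Finally, $[\phi]$ and $\kappa$ agree in $KK_X(E,F_\infty)$, hence in $KK(E_x,(F_x)_\infty)$, and $K_*(F_x)$ embeds in $K_*((F_x)_\infty)$.
\end{proof}

\begin{thm}\label{bundles}
Let $E$ and $F$ be tracial bundles over $X$. They are Morita equivalent over $X$ if and only if there are an invertible $\kappa\in KK_X(E,F)$ and $r>0$ such that $\tau_x\circ(\kappa_x)_*=r\tau_x$ for all $x$. They are isomorphic over $X$ if and only if, in addition, $\kappa$ can be chosen with $\kappa_*[1]=[1]$.
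\end{thm}

\begin{proof}
The conditions are clearly necessary. Suppose first that $\kappa_*[1]=[1]$, so that $r=1$. The map $\phi$ of Proposition \ref{embed} is injective, and it is a $KK_X$-equivalence by the UCT and (b). We regard it as an inclusion $E\subset F$.

By (d) and (e) there is a unital $\eta:F\to E^\infty$ that extends the inclusion $E\subset E^\infty$. Let $\iota:E\to P_\eta$ be given by $\iota(a)=(a,a)$. Proposition \ref{lift} provides a lift $\psi:F\to E_\infty$ of $\eta$ whose class is $[\iota]\circ[\phi]^{-1}$. Then $\psi|_E$ and $\iota$ have the same class in $KK_X(E,P_\eta)$. By the five lemma, they have the same class in $KK_X(E,P_{\eta|_E})$. They are therefore unitarily equivalent, and after conjugating $\psi$ we may assume that $\psi(a)=a$ for $a\in E$.

Now view $\psi$ as a map into $F_\infty$. By (e), some unitary conjugates $\qq\psi$ to the inclusion $F\subset F^\infty$. It commutes with $E$, so it equals $e^{ih}$ for a self-adjoint $h\in F^\infty\cap E'$. Lift $h$ to a self-adjoint $\tilde h\in F_\infty$ and set $u_t=e^{it\tilde h}$. Then $\Ad u_1\circ\psi$ and the inclusion $F\subset F_\infty$ are lifts of the same map. Their restrictions to $E$ are homotopic through the lifts $\Ad u_t|_E$. Since $[\phi]$ is invertible, the two lifts have the same class, and so they are unitarily equivalent.

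We have found a unitary $w\in F_\infty$ with $w^*bw=\psi(b)$ for all $b\in F$. It is represented by unitaries $w_n\in F$ such that $\|[w_n,a]\|\to0$ for $a\in E$ and $\operatorname{dist}(w_n^*bw_n,E)\to0$ for $b\in F$. By one-sided intertwining (\cite[Proposition 2.3.5]{rbook}), $\phi$ is approximately unitarily equivalent to an isomorphism, which is again $C(X)$-linear.

In general, write $\kappa_*^{-1}[1]=[p_1]-[p_2]$. This class has trace $1/r>0$, so by (c) it is the class of a full projection $p\in M_n(E)$. The first part applies to the tracial bundles $pM_n(E)p$ and $F$.
\end{proof}

\section{Morita equivalence for higher-dimensional quantum Heisenberg manifolds}

We write $\TT=\RR/\ZZ$ and $e(t)=e^{2\pi it}$, and characters take values in $\TT$. Let $Y$ be a compact abelian Lie group with identity component $Y_0$, let $\theta\in Y$, and let $L$ be a Hermitian line bundle on $Y$. All our line bundles are pulled back from a torus by a homomorphism, so they are isomorphic to their translates. The Chern class $\omega\in\bigwedge^2\widehat{Y_0}$ of $L|_{Y_0}$ is an alternating form on $\pi_1(Y_0)$.

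Let $D(Y,L,\theta)$ be the crossed product (\cite{aee}) of $C(Y)$ by the bimodule of sections of $L$, with the right action twisted by the translation by $\theta$. Haar measure and the canonical conditional expectation give it a trace $\tau$. When $Y$ is a torus we also write $D(Y,\omega,\theta)$.

\begin{defi}
Let $g,c\geq1$ be integers, and let $\mu,\nu\in\RR^g$. The \emph{quantum Heisenberg manifold} $\dc$ of dimension $2g+1$ is $D(T,L,\theta)$, where $T=\TT^{2g}$, $\theta=(2\mu,2\nu)$, and the sections of $L$ are
\[\{f\in C_b(\RR^g\times\TT^g):\ f(x+k,y)=e(-c\,k\cdot y)f(x,y)\ \text{ for }k\in\ZZ^g\}.\]
\end{defi}

The Chern class of $L$ is $c\,\omega_0$, where $\omega_0$ is, up to sign, the standard symplectic form on $N=\pi_1(T)=\ZZ^{2g}$. For $\theta=0$ we get the continuous functions on a Heisenberg manifold, and for $g=1$ we get Rieffel's algebras. We set
\[\Gamma_g=\{\gamma\in\mathrm{GL}_{2g}(\ZZ):\gamma^*\omega_0=\pm\omega_0\}.\]

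\begin{rk}\label{orbit}
An isomorphism of tori $\gamma:Y\to Y'$ with $\gamma^*\omega'=\pm\omega$ induces an isomorphism $D(Y,\omega,\theta)\cong D(Y',\omega',\gamma\theta)$. This is the argument of \cite[Theorem 2.2]{pic}. The plus sign is clear. Passing to the dual bimodule gives $D(Y,\omega,\theta)\cong D(Y,-\omega,-\theta)$, and the map $y\mapsto-y$ preserves $\omega$. In particular, $\dc$ depends only on the $\Gamma_g$-orbit of $\theta$.
\end{rk}

\begin{nota}
Let $\Lambda(Y)=\{\lambda\in\widehat Y:\lambda|_{Y_0}\wedge\omega=0\}$. This is all of $\widehat Y$ if $\omega=0$. If $\omega$ has rank two, it consists of the characters that vanish on the subtorus tangent to the radical of $\omega$. If $\omega$ has rank at least four, it consists of the characters of $Y/Y_0$. We put
\[G(Y,\theta)=\{t\in\RR:\ t+\ZZ=\lambda(\theta)\text{ for some }\lambda\in\Lambda(Y)\}.\]
\end{nota}

\begin{prop}\label{kth}
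Suppose that $\theta$ generates the group $Y/Y_0$, of order $m$. Let $D=D(Y,L,\theta)$, and let $C$ be the cokernel of $e^{m\omega}-1$ on $\bigwedge^*\widehat{Y_0}$. Then
\[K_0(D)\oplus K_1(D)\cong C\oplus\ZZ^{\rank C}\quad\text{and}\quad\tau(K_0(D))=G(Y,\theta).\]
\end{prop}

\begin{proof}
The indicator function of $Y_0$ is a full projection of trace $1/m$. By \cite[Theorem 3.1]{aee} its corner is $D(Y_0,m\omega,m\theta)$. Since $G(Y,\theta)=\frac1mG(Y_0,m\theta)$, we may assume that $m=1$.

The Chern character identifies $K^*(Y)$ with $\bigwedge^*\widehat Y$, and the bimodule acts on it as $e^\omega$. Pimsner's exact sequence (\cite{pim}) becomes
\[0\longrightarrow\coker(e^\omega-1)\longrightarrow K_*(D)\stackrel{\partial}{\longrightarrow}\ker(e^\omega-1)\longrightarrow0.\]
The kernel is free of the same rank as the cokernel, which proves the first claim.

Let $\tilde Y$ be the circle bundle of $L$. Lift the translation by $\theta$ to a bundle automorphism $h$ of $\tilde Y$; it preserves the natural probability measure. As $L$ pulls back to a trivial bundle, we obtain a unital trace-preserving map $D\to C(\tilde Y)\rtimes_h\ZZ$, compatible with the boundary maps. (Traces were also computed in \cite{trace} by embedding in an ordinary crossed product.)

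By Exel's rotation number formula (\cite{exel}), if $z\in K_0(C(\tilde Y)\rtimes_h\ZZ)$ has boundary $[u]$ and $(\det u\circ h)/\det u=e(f)$, then $\tau(z)\equiv\pm\int f$ modulo $\ZZ$, with a sign fixed by conventions. If $z$ comes from $K_0(D)$, then $\det u$ is homotopic to the pull-back of $e(\lambda)$, where $\lambda\in\widehat Y$ is the degree one component of $\partial z$. Hence
\begin{equation}\label{rot}
\tau(z)+\ZZ=\pm\lambda(\theta).
\end{equation}
The degree three component of $(e^\omega-1)\partial z=0$ reads $\omega\wedge\lambda=0$. Conversely, every $\lambda$ with $\omega\wedge\lambda=0$ lies in $\ker(e^\omega-1)$. This proves the second claim.
\end{proof}

\begin{rk}
For $g=1$, the proof identifies $K_0(\dc)/(\ZZ[1]+\text{torsion})$ with $\widehat T$, and by (\ref{rot}) the trace induces evaluation at $\pm\theta$ on this group. All tracial states agree on $K_0$ (\cite[Theorem 3.16]{trace}). So two three-dimensional algebras are isomorphic exactly when $c=c'$ and $\theta'\in\mathrm{GL}_2(\ZZ)\theta$. This is \cite[3.17]{trace} when $\gmn$ has rank $1$ or $3$. The case of rank $2$ was stated in the preprint version of that paper.
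\end{rk}

An alternating form on $\ZZ^n$ can be written as $\sum_{i\leq n/2}d_i\,a_i\wedge b_i$ in a suitable basis, with $d_1\mid d_2\mid\cdots$ and $d_i\geq0$. The $d_i$ are its elementary divisors. For $\omega_0$, the cokernel of the Lefschetz map is studied in \cite{fm}. We need only compare cokernels.

\begin{lemma}\label{divisors}
If $\omega$ and $\omega'$ are alternating forms on $\ZZ^n$, and $e^\omega-1$ and $e^{\omega'}-1$ have isomorphic cokernels, then $\omega$ and $\omega'$ have the same elementary divisors.
\end{lemma}

\begin{proof}
Put both forms in normal form in the same basis, and set $x_i=a_i\wedge b_i$. If the divisors differ, there are a prime $p$ and a first index $k$ at which their $p$-adic valuations differ, say $v=v_p(d_k)<v_p(d_k')$. We work over $R=\ZZ/p^{v+1}$. After rescaling basis vectors by units, $e^\omega$ and $e^{\omega'}$ become
\[t=\prod_i(1+d_ix_i)\quad\text{and}\quad t'=\prod_{i<k}(1+d_ix_i),\quad\text{with }d_k\neq0\text{ in }R.\]
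The exterior algebra is the direct sum of invariant submodules $w\cdot R[x_i:i\in I]$. Here $I$ is a set of indices, and $w$ is a product of one of $a_i,b_i$ for each $i\notin I$, and possibly of the remaining basis vector when $n$ is odd.

Filter such a summand by the degree in the $x_i$ with $i\geq k$. The lowest term of an element of $\ker(t-1)$ lies in $\ker(t'-1)$, so $|\ker(t-1)|\leq|\ker(t'-1)|$ on each summand. The inequality is strict for $I=\{k\}$, where $t'-1=0$ and $t-1=d_kx_k\neq0$. The kernel and the cokernel of an endomorphism of a finite group have the same order. So the two cokernels differ after tensoring with $R$, a contradiction.
\end{proof}

The next lemma is the classical integral form of Witt's theorem. We include a proof.

\begin{lemma}\label{witt}
An isomorphism $\phi:P\to P'$ between primitive sublattices of $N$ that preserves $\omega_0$ up to sign extends to an element of $\Gamma_g$.
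\end{lemma}

\begin{proof}
We may assume that the sign is $+$. Split off from $P$ and $N$ the unimodular planes in the normal form of $P$, and do the same with their images. What is left of $P$ is isotropic modulo some prime, so we may assume that $k=\rank P\leq g$. Under this hypothesis alone we use induction on $k$.

Choose a basis $x_1,\dots,x_k$ of $P$, with $x_1$ in the radical if the radical is not zero. The vectors $y$ with $\omega_0(x_j,y)=\delta_{1j}$ form a coset of $P^\perp$. We claim that one of them is primitive in $N/P$. If $x_1$ is in the radical, all of them are. Otherwise the coset projects onto a coset of a finite-index subgroup of $N/P$, a lattice of rank at least two. Such a coset contains a primitive vector unless it lies in $\ell(N/P)$ for some prime $\ell$. In that case we would have $y\in P$ and $P^\perp\subset P$ modulo $\ell$. As $k\leq g$, this gives $P=P^\perp$ modulo $\ell$, contradicting $\omega_0(x_1,y)=1$.

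For such a $y$, the vectors $x_j-\omega_0(x_1,x_j)y$, $j\geq2$, span a primitive sublattice of the unimodular lattice $\{x_1,y\}^\perp$. They have the same Gram matrix as $x_2,\dots,x_k$. Choose $y'$ likewise for the vectors $\phi(x_j)$. Apply the induction hypothesis to the two orthogonal complements, and send $x_1$ to $\phi(x_1)$ and $y$ to $y'$.
\end{proof}

Let now $Y$ be a torus, let $S$ be the closed subgroup generated by $\theta$, and let $X=Y/S$. Then $C(X)$ is central in $D(Y,L,\theta)$. Over a small closed ball $O\subset X$, the torus is $O\times S$ and $L$ is pulled back from $S$. So $D(Y,L,\theta)$ is a locally trivial bundle over $X$ with fibre $D(S,L,\theta)$.

If $S$ is finite of order $q$, the fibre is $M_q(C(\TT))$. If $S$ is infinite, the translation is minimal and uniquely ergodic on $S$. The fibre is then simple and nuclear, satisfies the UCT, and has a unique trace and finite nuclear dimension (\cite{adamo}), so it is $\cZ$-stable (\cite{win}). In this case we have a tracial bundle whose primitive spectrum is $X$, and Theorem \ref{bundles} yields the following.

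\begin{clly}\label{complete}
Let $\theta$ and $\theta'$ have infinite order. Then $D=D(Y,\omega,\theta)$ and $D'=D(Y',\omega',\theta')$ are Morita equivalent if and only if, for some identification of $X$ with $X'$, there is an invertible class in $KK_X(D,D')$ that multiplies the traces on the $K_0$-groups of the fibres by a positive constant. They are isomorphic if and only if this class can be chosen to preserve the unit.
\end{clly}

\begin{prop}\label{flex}
Suppose that $\theta$ and $\theta'$ generate the same closed subgroup $S$ of a torus $Y$, and that $\lambda(\theta)=\lambda(\theta')$ for all $\lambda\in\Lambda(S)$. Then $D(Y,\omega,\theta)\cong D(Y,\omega,\theta')$.
\end{prop}

\begin{proof}
If $S$ is finite, then $\theta=\theta'$. Suppose that it is infinite. The group $\widehat S/\Lambda(S)$ is torsion-free, so the annihilator $S^\flat\subset S$ of $\Lambda(S)$ is connected. Join $\theta$ to $\theta'$ by a path $\theta_t$ in $\theta+S^\flat$.

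Let $\mathcal D$ be the crossed product of $C(Y\times[0,1])$ by the sections of $L$, twisted by $(y,t)\mapsto(y+\theta_t,t)$. It is a locally trivial bundle over $X=Y/S$, and it has evaluation maps $\mathrm{ev}_t:\mathcal D\to D(Y,L,\theta_t)$. By Pimsner's sequence and the five lemma, these maps are isomorphisms on the $K$-theory of each fibre. By the UCT and (b) they are $KK_X$-equivalences. The class $\kappa=[\mathrm{ev}_1]\circ[\mathrm{ev}_0]^{-1}$ preserves the unit.

For $z\in K_0(\mathcal D_x)$, the function $t\mapsto\tau((\mathrm{ev}_t)_*z)$ is continuous. By Proposition \ref{kth} its value at $t$ lies in $G(S,\theta_t)=G(S,\theta)$, a countable group. So it is constant, and $\kappa$ preserves the traces of the fibres. Theorem \ref{bundles} now applies.
\end{proof}

\begin{clly}\label{simple}
Let $\omega$ and $\omega'$ be any non-degenerate integral forms on tori $Y$ and $Y'$, with $\dim Y\geq4$. Let $\theta$ and $\theta'$ generate dense subgroups. Then $D(Y,\omega,\theta)$ and $D(Y',\omega',\theta')$ are Morita equivalent if and only if they are isomorphic, if and only if $\omega$ and $\omega'$ have the same elementary divisors.
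\end{clly}

\begin{proof}
If $\dim Y=2g$, the cokernel of $e^\omega-1$ has rank $\binom{2g}{g}+\binom{2g}{g-1}$, by the hard Lefschetz theorem. So the $K$-groups determine $g$ and, by Lemma \ref{divisors}, the elementary divisors. The converse follows from Remark \ref{orbit} and Proposition \ref{flex}, since $\Lambda(Y)=0$.
\end{proof}

\begin{nota}
For $\dc$, let $S\subset T$ be the closed subgroup generated by $\theta=(2\mu,2\nu)$. Put $W=\pi_1(S_0)\subset N$, $q=|S/S_0|$ and $G=G(S,\theta)$. Primes refer to a second algebra $\dcp$, of dimension $2g'+1$.

Let $\gmn$ be the group generated by $1$ and the coordinates of $2\mu$ and $2\nu$. Then $\widehat S\cong\gmn/\ZZ$, so $S$ is connected exactly when $\gmn/\ZZ$ is torsion-free. We have $G=\gmn$ if $g=1$ or $\omega_0|_W=0$, and $G=\frac1q\ZZ$ if $\omega_0|_W$ has rank at least four.
\end{nota}

\begin{prop}\label{rigid}
Let $g\geq2$. If $\dc$ and $\dcp$ are Morita equivalent, then
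\begin{equation}\label{cond}
g=g',\quad c=c',\quad G=G',\quad\text{and}\quad\gamma S=S'\ \text{ for some }\gamma\in\Gamma_g.
\end{equation}
\end{prop}

\begin{proof}
Write $D$ and $D'$ for the two algebras. As in Corollary \ref{simple}, their $K$-groups give $g=g'$ and $c=c'$. Since $D$ is of type I exactly when $S$ is finite, the groups $S$ and $S'$ are both finite or both infinite.

Suppose that they are finite. Then $\theta=n/q$ for a primitive $n\in N$. By the local description above, the centre of $D$ is generated by $C(T/S)$ and by the sections of a line bundle on $T/S$. This bundle pulls back to the tensor product of the $q$ translates of $L$. So the centre is $D(T/S,qc\,\omega_0,0)$. On the lattice $N+\ZZ n/q$, the form $qc\,\omega_0$ has elementary divisors $c,qc,\dots,qc$. Morita equivalent unital algebras have isomorphic centres, so $q=q'$ by Proposition \ref{kth} and Lemma \ref{divisors}. Then $G=G'$, and $\gamma$ exists by Lemma \ref{witt}.

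Suppose now that they are infinite. Write $D'\cong pM_k(D)p$, with $p$ full. Every tracial state of $D$ or $D'$ has range $\ZZ$ on $K_0$, by Proposition \ref{kth}, since $\Lambda(T)=0$. Hence $\tau(p)=1$. The equivalence therefore preserves the traces of the fibres, and $G=G'$.

The equivalence also induces a homeomorphism $h:X\to X'$, where $X=T/S$. In particular $\dim S=\dim S'$. Let $Q=\pi_1(X)$ and $Q_0=\pi_1(T/S_0)=N/W$, so that $Q/Q_0\cong S/S_0$ is cyclic of order $q$.

A subgroup $H\subset Q$ defines a homomorphism of tori $X_H=(H\otimes\RR)/H\to X$. The pull-back of $D$ to $X_H$ is $D(Y,L,\theta)$, where $Y=T\times_XX_H$. The homotopy sequence of the bundle $S\to Y\to X_H$ gives
\[\pi_1(Y_0)=N_H:=\{n\in N:n+W\in H\},\qquad|Y/Y_0|=m_H:=[Q:H+Q_0],\]
and $\theta$ generates $Y/Y_0$. Pull-backs along homotopic maps are isomorphic, so this algebra is Morita equivalent to the pull-back of $D'$ defined by $h_*H$. Proposition \ref{kth} and Lemma \ref{divisors} now show that
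\begin{equation}\label{types}
m_H\,\omega_0|_{N_H}\ \text{ and }\ m'_{h_*H}\,\omega_0|_{N'_{h_*H}}\ \text{ have the same elementary divisors.}
\end{equation}

Let $Q/H$ be finite cyclic. Then so is $N/N_H$, and therefore $N_H=\{n:\omega_0(n,n_0)\in l\ZZ\}$ for some $l$ and some primitive $n_0$. Since $g\geq2$, this lattice contains a unimodular plane. So the first elementary divisor in (\ref{types}) is $m_H$, and $m_H=m'_{h_*H}$. For $H=Q_0$ this says that $Q_0'\subset h_*Q_0$. By symmetry $h_*Q_0=Q_0'$, and $q=q'$.

The form $\omega_0$ identifies $W^\perp$ with $\Hom(Q_0,\ZZ)$. Let $\Phi:W'^\perp\to W^\perp$ be the transpose of $h_*|_{Q_0}$. Let $P'\subset W'^\perp$ be primitive of rank two, let $P=\Phi P'$, and take $H=P^\perp/W$. Then $m_H=m'_{h_*H}=q$, and (\ref{types}) says that $P^\perp$ and $P'^\perp$ are isometric.

Let $d$ be the elementary divisor of $P$. By Lemma \ref{witt} there is a symplectic basis $\{a_i,b_i\}$ in which $P$ is spanned by $a_1$ and $db_1+a_2$. Then $P^\perp$ is spanned by $a_2$, $a_1+db_2$ and the $a_i,b_i$ with $i\geq3$, so its elementary divisors are $1,\dots,1,d$. Thus $P$ and $P'$ have the same $d$. It follows that
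\[\omega_0(\Phi x,\Phi y)^2=\omega_0(x,y)^2\quad\text{for all }x,y\in W'^\perp.\]
This is an identity between polynomials, so $\Phi$ preserves $\omega_0$ up to a single sign.

By Lemma \ref{witt}, $\Phi^{-1}$ extends to some $\gamma\in\Gamma_g$. Then $\gamma W=W'$, and $\gamma$ induces $\pm h_*$ on $Q_0$. It therefore carries $Q\subset Q_0\otimes\RR$ onto $Q'$. This means that $\gamma S=S'$.
\end{proof}

\begin{rk}\label{example}
Condition (\ref{cond}) is not always sufficient. Let $g=2$ and $q>1$, let $1,\alpha,\beta$ be rationally independent, and take
\[\theta=(\alpha,\tfrac1q;\beta,0),\qquad\theta'=(\alpha+\tfrac1q,\tfrac1q;\beta,0).\]
Then $S=S'$ and $G=G'=\frac1q\ZZ+\alpha\ZZ+\beta\ZZ$. Choose $H\subset Q$ of rank one with $H+Q_0=Q$. For a Morita equivalence, $h_*H$ would have the same property, and the two pull-backs would have the same trace range. By Proposition \ref{kth} these ranges are $\ZZ+\alpha\ZZ+\beta\ZZ$ and $\ZZ+(\alpha+\frac1q)\ZZ+\beta\ZZ$, which differ.
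\end{rk}

\begin{thm}\label{main}
Let $\dc$ be a quantum Heisenberg manifold of dimension $2g+1\geq5$. Every quantum Heisenberg manifold $\dcp$ that is Morita equivalent to it satisfies {\rm(\ref{cond})}, and those that satisfy {\rm(\ref{cond})} fall into finitely many isomorphism classes. Moreover, Morita equivalence, isomorphism and condition {\rm(\ref{cond})} are all equivalent in each of the following cases.
\begin{enumerate}
\item $S$ is connected. Here {\rm(\ref{cond})} says that $g=g'$, $c=c'$, $G=G'$, $S'$ is connected, and $(W,\omega_0)$ and $(W',\omega_0)$ are isometric lattices. In particular, all simple quantum Heisenberg manifolds with the same $c$ and the same $g\geq2$ are isomorphic.

\item $S$ lies in a Lagrangian subtorus, as happens when $\nu=0$ or when $\mu$ and $\nu$ are rational. In particular, $D^c_{\mu,0}$ and $D^c_{\mu',0}$ are Morita equivalent if and only if $G_{\mu,0}=G_{\mu',0}$.

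\item The form $\omega_0|_W$ has rank at least four, and its radical does not have rank one. Here the isomorphism class depends only on $c$ and on the $\Gamma_g$-orbit of $S$.
\end{enumerate}
\end{thm}

\begin{proof}
The necessity of (\ref{cond}) is Proposition \ref{rigid}. Assume (\ref{cond}). By Remark \ref{orbit} we may suppose that $S=S'$. Put $\Lambda=\Lambda(S)$. Evaluation at $\theta$ and evaluation at $\theta'$ are injective on $\Lambda$, and they have the same image $G/\ZZ$. So there is $\psi\in\Aut(\Lambda)$ with $\lambda(\theta')=(\psi\lambda)(\theta)$ for all $\lambda\in\Lambda$. If $\psi$ is induced by an element $\gamma\in\Gamma_g$ with $\gamma S=S$, then Proposition \ref{flex} applies to $\gamma\theta$ and $\theta'$, and the algebras are isomorphic.

We claim that the stabilizer of $S_0$ in $\Gamma_g$ induces every automorphism of $\Lambda/\text{torsion}$. If $\omega_0|_W=0$, this group is the dual of $W$, and every automorphism of $W$ is an isometry. If $\omega_0|_W$ has rank two, the group is the dual of the quotient of $W$ by its radical. An automorphism of that quotient lifts to an automorphism of $W$ that multiplies $\omega_0$ by $\pm1$. In both cases the claim follows from Lemma \ref{witt}. For higher rank the group is zero.

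This settles case (1), where Lemma \ref{witt} also gives the reformulation of (\ref{cond}). In general, the stabilizer of $S$ has finite index in that of $S_0$, and the kernel of $\Aut(\Lambda)\to\Aut(\Lambda/\text{torsion})$ is finite. So the stabilizer of $S$ induces a subgroup of finite index in $\Aut(\Lambda)$, which proves the finiteness statement.

In case (2) we may assume, by Lemma \ref{witt}, that $\theta\in\TT^g\times\{0\}$. Write
\[G/\ZZ=\ZZ\beta_1\oplus\dots\oplus\ZZ\beta_s\oplus\tfrac1q\ZZ/\ZZ,\]
with the $\beta_i$ of infinite order. Evaluation at $\theta$ maps $\ZZ^g$ onto this group. Lifts of the $\beta_i$, together with a basis of the preimage of the torsion subgroup, form a basis of $\ZZ^g$. So an element of $\mathrm{GL}_g(\ZZ)\subset\Gamma_g$ carries $\theta$ to $(\beta_1,\dots,\beta_s,\theta_1;0)$, where $\theta_1\in\TT^{g-s}$ has order $q$. The symplectic group of the last $g-s$ pairs of coordinates is transitive on the points of order $q$. Hence the $\Gamma_g$-orbit of $\theta$ is determined by $G$, and Remark \ref{orbit} applies.

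In case (3), $\Lambda$ is the dual of $S/S_0$, so it suffices to find $\gamma\in\Gamma_g$ with $\gamma S_0=S_0$ and $\gamma\theta\in\theta'+S_0$. Identify $T/S_0$ with $\Hom(W^\perp,\TT)$. Then $\theta$ and $\theta'$ give characters $\chi$ and $a\chi$ of $W^\perp$, of order $q$, where $a$ is prime to $q$.

The lattice $W^\perp$ is the orthogonal sum of some lattices of rank two and of its radical, which is also the radical of $W$. By hypothesis no summand has rank one. For $k\geq2$, the group $\mathrm{SL}_k(\ZZ)$ is transitive on the characters of $\ZZ^k$ of any given finite order. Applying this to each summand, we get an isometry of $W^\perp$ that carries $\chi$ to $a\chi$. Lemma \ref{witt} extends it to the required $\gamma$.
\end{proof}

\end{document}
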